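\documentclass[preprint,tightenlines,aps,prd]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\AGM}{\mathrm{AGM}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Coalescence of Charm Mesons into the $X(3872)$\\
at the $\Upsilon(4S)$ beyond the Leading Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Charm mesons from the two $B$ decays in $\Upsilon(4S)\to B^+B^-$ can coalesce into the $X(3872)$. The probability has been known only to leading logarithmic accuracy in the binding energy $E_b$, with an ultraviolet cutoff inside the logarithm. We show that the small velocity of the $B$ mesons cuts off the logarithm kinematically, and we calculate the probability for 2-body $B$ decays up to power corrections. For each of the two pathways, it is a complete elliptic integral determined by hadron masses, $E_b$, and the $B$ width. If the collision energy is tuned to a box singularity, it scales as $E_b^{1/4}$ instead of $E_b^{1/2}\log E_b$. The pathways also interfere. For $X\pi^+\pi^-$, $CP$ symmetry makes the interference destructive, and the cancellation would be complete if the $D^*$ and $D$ were degenerate. We extend the result to $B^0\bar B^0$ intermediate states and to the line shape of an unstable or virtual $X$. The probability remains of order $10^{-24}$.
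\end{abstract}

\maketitle

The $X(3872)$ was found by the Belle collaboration in 2003 \cite{Belle}, and its quantum numbers are now known to be $J^{PC}=1^{++}$ \cite{LHCb}. It therefore couples in an S-wave to $D^0\bar D^{*0}$ and $\bar D^0D^{*0}$, whose threshold nearly coincides with its mass. A recent analysis of its line shapes puts its pole at $(-160^{+57}_{-74}-125^{+23}_{-38}\,i)$~keV relative to that threshold and finds it to be predominantly a molecule \cite{Ji}.

A state this close to threshold has universal properties \cite{Voloshin1,BK1}. If its width is neglected, it is the $C=+$ superposition of the two meson pairs, with wavefunction
\begin{align}
\psi(\bm\ell)=\frac{(8\pi\gamma)^{1/2}}{\bm\ell^2+\gamma^2},
\qquad \gamma=(2\mu E_b)^{1/2},
\label{psi}
\end{align}
where $\mu$ is the reduced mass and $E_b$ is the binding energy. The scattering amplitude in the $C=+$ channel at energy $E$ relative to the threshold is \cite{BL2}
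\begin{align}
f(E)=\frac{1}{-\gamma+\kappa_E},
\qquad \kappa_E=\left[-2\mu(E+i\Gamma_*/2)\right]^{1/2},
\label{f}
\end{align}
where $\Gamma_*$ is the $D^{*0}$ width. Short-distance decay modes give $\gamma$ a positive imaginary part. Until we come to the line shape, we take $\gamma>0$ and $\Gamma_*=0$.

Braaten and Kusunoki used the wavefunction (\ref{psi}) to study the decay $\Upsilon(4S)\to Xhh'$, where $h$ and $h'$ are light hadrons \cite{BK2}. In the first pathway, the $B$ mesons decay by $B^+\to\bar D^0h$ and $B^-\to D^{*0}h'$ and the charm mesons bind. In the second, they decay by $B^+\to\bar D^{*0}h$ and $B^-\to D^0h'$. The coalescence probability was found to be proportional to $\Gamma_B^2\,\gamma\log(m_\pi/\gamma)$, where $\Gamma_B$ is the $B$ width and $m_\pi$ serves as a cutoff. The term of order $\gamma$ without the logarithm was left undetermined, and the pathways were argued not to interfere. The coalescence amplitude used there lacks the factor $1/\sqrt2$ from the $C=+$ superposition, an error in the early literature that was noted by Braaten and Lu \cite{BL1}. We know of no later calculation of this process. Since the logarithm is only 2.3 for $E_b=0.1$~MeV, the missing term is not small.

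In this paper, we calculate that term at leading order in the velocity of the $B$ mesons. The result needs no cutoff, includes the interference between the pathways, and stays finite at the kinematic boundary where the formula of Ref.~\cite{BK2} diverges. We express the rate as an overlap of the wavefunction with an extended source, as is customary in coalescence models and in femtoscopy \cite{Sato,Lednicky}. In the present case the source can be calculated.

We denote the $\Upsilon(4S)$ mass, or more generally the collision energy, by $M$. The $B$ mesons have momentum $p_B$ and velocity $v=2p_B/M\approx0.06$. For small $v$, the $X$ has a nearly fixed rapidity $\eta$ in the $\Upsilon(4S)$ rest frame:
\begin{align}
\cosh\eta=\frac{M^2+M_X^2-2m_h^2-2m_{h'}^2}{2MM_X},
\qquad u\equiv\sinh\eta .
\label{eta}
\end{align}
Let $z$ be the axis along which the $X$ recoils against $h$ and $h'$, and let $\alpha$ be the angle between the $B^+$ momentum and this axis. The $z$ component of the relative momentum of the charm mesons in pathway $j$ is
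\begin{align}
\ell_{zj}=\bar\ell_j+b\cos\alpha,
\qquad b=\frac{M_Xv}{2},
\qquad
\bar\ell_{1,2}=\frac{\mp\Delta\,(M\cosh\eta-M_X)+m_h^2-m_{h'}^2}{2Mu},
\label{lz}
\end{align}
where $\Delta=m_{D^*}-m_D$. The $B$ mesons can thus shift this component by at most $b\approx120$~MeV. The integrals over the transverse components converge by themselves, so $b$ cuts off the logarithm.

We treat $\gamma$, $b$, $\bar\ell_j$ and $\Delta$ as soft scales, with arbitrary ratios. We treat $p_B$ and the inverse range of hadronic forces as a common hard scale $\Lambda$. Let $\Gamma_j$ be the rate for the sequential decay without coalescence, for example $\Gamma_1=\Gamma[\Upsilon\to B^+B^-]\,{\cal B}[B^+\to\bar D^0h]\,{\cal B}[B^-\to D^{*0}h']$. The coalescence rate is derived in Appendix~\ref{appA}, and the integrals are evaluated in Appendix~\ref{appB}. The result is
\begin{align}
\Gamma[\Upsilon(4S)\to Xhh']=\Gamma_1P_1+\Gamma_2P_2+2\chi\,(\Gamma_1\Gamma_2)^{1/2}\,I .
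\label{rate}
\end{align}
The coalescence probability for pathway $j$ is
\begin{align}
P_j=N\,\frac{\gamma}{\AGM(|w_j|,\re w_j)},
\qquad
w_j=\left[\bar\ell_j^{\,2}+(\gamma+ib)^2\right]^{1/2},
\qquad
N=\frac{\pi^3\,\Gamma_B^2}{M_X^2\,u^3\,v},
\label{main}
\end{align}
where $\re w_j>0$ and $\AGM$ is the arithmetic-geometric mean. The last term in (\ref{rate}) is the interference, to which we return below. Apart from powers of logarithms, the corrections to (\ref{main}) are of relative order $v$ and $b/\Lambda$. In particular, the terms that depend on short-distance QCD are of order $N\gamma/\Lambda$, while the nonlogarithmic term in (\ref{main}) is of order $N\gamma/b$. The probability $P_j$ increases with $E_b$ and is always less than $N$.

The limit $\gamma\to0$ of (\ref{main}) has three regimes:
\begin{subequations}
\label{limits}
\begin{align}
\frac{P_j}{N}&\longrightarrow
\frac{2\gamma}{\pi\,(b^2-\bar\ell_j^{\,2})^{1/2}}\,
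\log\frac{4(b^2-\bar\ell_j^{\,2})}{b\,\gamma},
&&|\bar\ell_j|<b,
\label{lima}\\
\frac{P_j}{N}&\longrightarrow
\frac{1}{\AGM(\sqrt2,1)}\left(\frac{\gamma}{b}\right)^{1/2}
=0.8346\,\frac{(2\mu E_b)^{1/4}}{b^{1/2}},
&&|\bar\ell_j|=b,
\label{limb}\\
\frac{P_j}{N}&\longrightarrow
\frac{\gamma}{(\bar\ell_j^{\,2}-b^2)^{1/2}},
&&|\bar\ell_j|>b .
\label{limc}
\end{align}
\end{subequations}
The coefficient of the logarithm in (\ref{lima}) agrees with Ref.~\cite{BK2} once the factor of 2 from the $C=+$ superposition is corrected. The cutoff $m_\pi$ has been replaced by the calculable scale $4(b^2-\bar\ell_j^{\,2})/b$. The other two regimes lie outside the scope of Ref.~\cite{BK2}. In (\ref{limc}), the $B$ decays cannot produce charm mesons with equal velocities, and coalescence proceeds through the tail of the wavefunction.

In (\ref{limb}), the velocities are equal only if all the particles are collinear. The first charm meson can then pass through the point where the second $B$ decays. This is the Coleman--Norton condition \cite{CN} for a box singularity; such singularities have been classified in Ref.~\cite{Shen}. The binding energy regularizes the singularity and leaves a rate proportional to $E_b^{1/4}$. This scaling law does not require $b\ll\Lambda$, because every short-distance contribution is suppressed relative to it by another factor of $E_b^{1/4}$, up to logarithms. Higher orders in $v$ change only its coefficient and the position of the singular point. For $hh'=\pi^+\pi^-$, that point is at $M\approx10566$~MeV, about 13~MeV below the $\Upsilon(4S)$ peak.

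We now turn to the interference. The momenta of $X$, $h$ and $h'$ are not fixed by the hadron masses, because the bound state can absorb momentum of order $\gamma$ and larger. Each pathway populates a ridge in the Dalitz plot, whose profile is given in (\ref{ridge}), and the two ridges overlap. At a given point in the plot, the angles for the two pathways are related by $\cos\alpha_2=\cos\alpha_1+\Delta/(up_B)$. We define
\begin{align}
\kappa_j=(\gamma^2+\ell_{zj}^2)^{1/2},
\qquad p_{Tj}=p_B\sin\alpha_j .
\label{kappa}
\end{align}
The factor $\chi$ in (\ref{rate}) is the normalized spin overlap of the weak decay amplitudes for the two pathways. If it is real, the interference integral is
\begin{align}
I=\frac{N\gamma}{\pi}\int
\frac{d\cos\alpha_1\;\cos(\alpha_1-\alpha_2)\,(\sin\alpha_1\sin\alpha_2)^{-1/2}}
{\AGM\!\left(\tfrac12\sqrt{(\kappa_1+\kappa_2)^2+(p_{T1}-p_{T2})^2},\ \sqrt{\kappa_1\kappa_2}\right)},
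\label{I}
\end{align}
where the range is that in which both angles are real. Complex $\chi$ is covered by the general formula (\ref{master}). As $\gamma\to0$, $I$ is proportional to $\gamma$. It does not change the leading logarithm, but it is of the same order as the constant in (\ref{lima}).

For $hh'=\pi^+\pi^-$, $CP$ symmetry implies $\Gamma_1=\Gamma_2$ and $\chi=-1$. The branching ratio is then free of weak decay parameters:
\begin{align}
R\equiv\frac{\Gamma[\Upsilon(4S)\to X\pi^+\pi^-]}{\Gamma_1+\Gamma_2}=P_1-I .
\label{R}
\end{align}
It takes an elementary form if both $\gamma$ and $\Delta$ are small compared to $b$:
\begin{align}
R\longrightarrow\frac{2N\gamma}{\pi b}\,
\log\frac{1+(1+L^2/\gamma^2)^{1/2}}{2},
\qquad L=\tfrac12\Delta\coth\eta .
\label{HQ}
\end{align}
The logarithm is now cut off by the $D^*$--$D$ splitting, and the two pathways cancel if $\Delta=0$.

Heavy-quark spin symmetry provides a check on this cancellation. If the weak amplitudes factorize and the pion mass is neglected, the left-handed current gives the $c$ and $\bar c$ opposite spins along $z$. The two spectators then have opposite spins as well. In the $X$, the $c\bar c$ pair and the light pair each have spin 1 \cite{Voloshin2}, and the Clebsch--Gordan coefficient $\langle1\,0;1\,0|1\,0\rangle$ is zero. An interference between the same two components of the $X$ in its decays was pointed out in Ref.~\cite{Voloshin1}.

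For a numerical illustration, we take $hh'=\pi^+\pi^-$ and $E_b=0.1$~MeV, with masses and the $B^+$ lifetime from Ref.~\cite{PDG}. At $M=10579.4$~MeV, the parameters are $u=1.182$, $b=120.7$~MeV, $|\bar\ell_j|=71.0$~MeV, $\gamma=13.9$~MeV and $N=3.2\times10^{-24}$. We find
\begin{align}
P_1=0.28\,N,\qquad I\approx0.09\,N,\qquad R\approx6\times10^{-25}.
\label{numbers}
\end{align}
The leading logarithm with cutoff $m_\pi$ gives $0.21\,N$. The constant term raises this by about a third, and the interference then removes a third of the total. Since $b/p_B=0.37$ and $|\ell_{zj}|$ reaches 190~MeV, the power corrections to (\ref{numbers}) could amount to several tens of percent. Those from the finite range of the force can be studied with (\ref{factor}), which holds for any S-wave wavefunction.

The $X$ also has a component made of charged charm mesons, with binding momentum $\gamma_c\approx126$~MeV \cite{BL3}. It allows two further pathways through $B^0\bar B^0$. These do not affect the leading logarithm or the scaling law (\ref{limb}). They were not considered in Ref.~\cite{BK2} and are not included in (\ref{numbers}). Since $\gamma_c\approx b$, however, they should be counted as soft contributions to the full rate. Formula (\ref{master}) includes them if its sum is extended to four pathways, as explained at the end of Appendix~\ref{appA}. The additional inputs are the ratio of the charged and neutral couplings of the $X$ and the corresponding amplitudes for the $B^0\bar B^0$ decay chain.

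The width of the $X$ is comparable to its binding energy, so it is desirable to go beyond the approximation of a stable bound state. Let $C$ be a short-distance decay mode such as $J/\psi\,\pi^+\pi^-$, and let $\Gamma^C$ be its contribution to $\im\gamma$ \cite{BL2}. For $|E|$ of the order of the widths, the contribution of pathway $j$ to the line shape is
\begin{align}
\frac{dP_j^C}{dE}=N\,\frac{\mu\,\Gamma^C}{\pi}\,|f(E)|^2
\int_0^\pi\frac{d\alpha}{\pi}\,\frac{1}{\AGM(|\kappa|,\re\kappa)},
\qquad
\kappa=\left[\ell_{zj}^2+\kappa_E^2\right]^{1/2}.
\label{shape}
\end{align}
The interference follows from (\ref{master}) in the same way. This expression holds for either sign of $\re\gamma$, so it applies to a virtual state, and it does not vanish at $\re\gamma=0$. The integral over $\alpha$ makes the line shape differ from the form $|f(E)|^2$ that holds for short-distance production.

In summary, the slow motion of the $B$ mesons makes the coalescence probability at the $\Upsilon(4S)$ calculable up to power corrections. The result fixes the constant that accompanies the logarithm of $E_b$, gives a rate proportional to $E_b^{1/4}$ at the box singularity, and shows that the two pathways interfere. It requires $h$ and $h'$ to have reasonably definite masses. In the inclusive rate, $\bar\ell_j$ is spread over a hard range and the dependence on short distances returns. None of these effects overcomes the factor $\Gamma_B^2$, and the process remains unobservable.

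\appendix

\section{Calculation of the rate for $\bm{\Upsilon(4S)\to Xhh'}$}
\label{appA}

In this appendix, we reduce the rate to a two-dimensional integral. We start from the box diagram of Ref.~\cite{BK2}. The momenta of $\Upsilon$, $X$, $h$ and $h'$ are $P$, $Q$, $k$ and $k'$, and $U=Q/M_X$. The charm mesons from the $B^+$ and $B^-$ have masses $m$ and $m'$, so $m-m'=\mp\Delta$ for $j=1,2$. The $B^+$ has momentum $p=k+mU+\ell$. Up to a phase common to both pathways, the amplitude is
\begin{align}
{\cal A}_j=g_X{\cal A}_+{\cal A}_-\int\frac{d^4\ell}{(2\pi)^4}\,
\frac{g\,\bm\epsilon\cdot\bm p}{(d+i0)(d'+i0)}\,
\frac{1}{(mU+\ell)^2-m^2+i0}\,
\frac{1}{(Q-mU-\ell)^2-m'^2+i0},
\label{box}
\end{align}
where $d=p^2-m_B^2$ and $d'=(P-p)^2-m_B^2$. In the P-wave vertex, $\bm\epsilon$ is the $\Upsilon$ polarization and $\bm p$ is the $B^+$ momentum in the $\Upsilon$ rest frame. The polarization of the $D^*$ in the weak amplitudes ${\cal A}_\pm$ is that of the $X$. We omit $\Gamma_B$ from the propagators, since it is negligible compared to $v\gamma$.

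The vertices are normalized by
\begin{align}
\Gamma[\Upsilon\to B^+B^-]=\frac{g^2p_B^3}{24\pi M^2},
\qquad
\sum_{\rm spins}|{\cal A}_\pm|^2=\frac{8\pi m_B^2\,\Gamma_B{\cal B}_\pm}{k_\pm},
\qquad
g_X^2=\frac{8\pi M_X^2\gamma}{\mu},
\label{norm}
\end{align}
where ${\cal B}_\pm$ and $k_\pm$ are the branching fractions and momenta in the $B^\pm$ decays. The value of $g_X^2$ is the residue at $Q^2=M_X^2$ of the $\bar D^0D^{*0}$ elastic amplitude, whose resonant part is $\frac12\times8\pi M_Xf(E)$. The factor $\frac12$ is the weight of that pair in the $C=+$ channel.

We work in the $X$ rest frame with the $z$ axis along $\bm P$, so $P^0=M\cosh\eta$ and $P_z=Mu$. The light hadrons have energies $E_h$ and $E_{h'}$ and transverse momenta $\pm\bm k_\perp$. Energy and momentum conservation give
\begin{align}
E_h+E_{h'}&=M\cosh\eta-M_X,
\nonumber\\
k_z-\tfrac12Mu&=\frac{(E_h-E_{h'})(E_h+E_{h'})-m_h^2+m_{h'}^2}{2Mu},
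\label{kz}\\
4k_\perp^2&=M^2+M_X^2-2m_h^2-2m_{h'}^2-2MM_X\cosh\eta
+(E_h-E_{h'})^2-(2k_z-Mu)^2 .
\nonumber
\end{align}
The $B$ mesons can be near their mass shells only if $k_\perp$ and $E_h-E_{h'}$ are of order $v$. In that region, the last equation shows that $\eta$ has the constant value (\ref{eta}) up to terms of order $v^2$. To the same accuracy, $\partial k_\perp^2/\partial(E_h+E_{h'})=-M_X/2$. In overall factors, we may set $m_B=M/2$, $\mu=M_X/4$ and $k_\pm=M_Xu/2$.

We first integrate over $\ell^0$. The two charm propagators pinch the contour at $\ell^0$ of order $(\bm\ell^2+\gamma^2)/\mu$. This is smaller than the soft momenta by a factor of order $v$, so we can set $\ell^0=0$ in the $B$ propagators. The remaining integral is
\begin{align}
g_X\int\frac{d\ell^0}{2\pi}\,
\frac{1}{2m\ell^0-\bm\ell^2+i0}\,
\frac{1}{-2m'(E_b+\ell^0)-\bm\ell^2+i0}
=\frac{i\,g_X}{2M_X(\bm\ell^2+\gamma^2)}
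=\frac{i\,\psi(\bm\ell)}{(4\mu)^{1/2}} .
\label{l0}
\end{align}

We next integrate over $\ell_z$. Let the $B^+$ have energy $\frac12M+\nu$ and longitudinal momentum $p_z(\nu)$ in the $\Upsilon$ rest frame. Boosting to the $X$ rest frame gives
\begin{align}
E_h+m=(\tfrac12M+\nu)\cosh\eta+u\,p_z(\nu),
\qquad
k_z+\ell_z=(\tfrac12M+\nu)\,u+p_z(\nu)\cosh\eta .
\end{align}
Solving these equations with the help of (\ref{kz}), we find $p_z(\nu)=p_{zj}-\nu\coth\eta$ and $\ell_z=\ell_{zj}-\nu/u$, where
\begin{align}
p_{zj}=\frac{E_h-E_{h'}+m-m'}{2u},
\qquad
\ell_{zj}=\frac{M_X}{M}\,p_{zj}+\bar\ell_j .
\label{pz}
\end{align}
With $p_{zj}=p_B\cos\alpha_j$, this is (\ref{lz}). It also gives $p_{z2}-p_{z1}=\Delta/u$ and $\ell_{z2}-\ell_{z1}=\Delta\coth\eta$.

To first order in $\nu$, the $B$ denominators are
\begin{align}
d=D+(M+2p_{zj}\coth\eta)\,\nu,
\qquad
d'=D-(M-2p_{zj}\coth\eta)\,\nu,
\end{align}
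where $D=p_{Tj}^2-\bm p_\perp^2$, $p_{Tj}^2=p_B^2-p_{zj}^2$ and $\bm p_\perp=\bm k_\perp+\bm\ell_\perp$. The poles lie on opposite sides of the real axis at $|\nu|\approx|D|/M$. In the dominant region $|D|\sim p_{Tj}\kappa_j$, so $|\nu|$ is at most of order $v\kappa_j$. The wavefunction varies only on the scale $\kappa_j$ and can be evaluated at $\nu=0$. The residue theorem then gives
\begin{align}
\int\frac{d\ell_z}{2\pi}\,\frac{1}{(d+i0)(d'+i0)}
=\frac{i}{2Mu}\,\frac{1}{\bm p_\perp^2-p_{Tj}^2-i0}.
\end{align}

The remaining integral over $\bm p_\perp$ is a convolution. In terms of the transverse separation $\bm\rho$, the amplitude is, up to a common phase,
\begin{align}
{\cal A}_j=\frac{g\,{\cal A}_+{\cal A}_-}{2Mu\,(4\mu)^{1/2}}
\int d^2\rho\;e^{-i\bm k_\perp\cdot\bm\rho}\,
\tilde\psi_j(\rho)\;\bm\epsilon\cdot\bm H_j(\bm\rho).
\label{conv}
\end{align}
The two functions in the integrand are
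\begin{align}
\tilde\psi_j(\rho)&=\int\frac{d^2\ell_\perp}{(2\pi)^2}\,
e^{i\bm\ell_\perp\cdot\bm\rho}\,\psi(\bm\ell_\perp,\ell_{zj})
=\left(\frac{2\gamma}{\pi}\right)^{1/2}K_0(\kappa_j\rho),
\label{psit}\\
\bm H_j(\bm\rho)&=\int\frac{d^2p_\perp}{(2\pi)^2}\,
e^{i\bm p_\perp\cdot\bm\rho}\,
\frac{p_{zj}\hat{\bm z}+\bm p_\perp}{\bm p_\perp^2-p_{Tj}^2-i0}
=\frac i4\,(p_{zj}\hat{\bm z}-i\bm\nabla)\,H_0^{(1)}(p_{Tj}\rho).
\end{align}

The decay rate is $d\Gamma=4M_X^2\,\overline{|{\cal A}|^2}\,dE_hdE_{h'}/(256\pi^3M^3)$. By (\ref{kz}) and (\ref{pz}), the measure is $dE_hdE_{h'}=(2u/M_X)\,dp_z\,dk_\perp^2$, where $dp_z$ is the same for both pathways. Thus
\begin{align}
d\Gamma=\frac{uM_X}{8\pi^2M^3}\,\overline{|{\cal A}_1+{\cal A}_2|^2}\;
dp_z\,\frac{d^2k_\perp}{(2\pi)^2}.
\end{align}
We integrate over $\bm k_\perp$ with Parseval's theorem, average over $\bm\epsilon$, and eliminate the couplings using (\ref{norm}). The result is
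\begin{align}
\Gamma=\frac{8N}{\pi^2p_B^2}\int dp_z\int d^2\rho\;
\sum_{\rm spins}\Bigl|\sum_j a_j\,\tilde\psi_j(\rho)\,\bm H_j(\bm\rho)\Bigr|^2 .
\label{factor}
\end{align}
Here $a_j$ is the product ${\cal A}_+{\cal A}_-$ for pathway $j$, rescaled so that $\sum_{\rm spins}|a_j|^2=\Gamma_j$. The overlap in (\ref{rate}) is $\chi=\sum_{\rm spins}a_1a_2^*/(\Gamma_1\Gamma_2)^{1/2}$.

The wavefunction extends to $\rho\sim1/\kappa_j\gg1/p_{Tj}$. We can therefore use the asymptotic form
\begin{align}
\bm H_j\simeq p_B\,\hat{\bm p}_j\,
\frac{e^{i(p_{Tj}\rho+\pi/4)}}{(8\pi p_{Tj}\rho)^{1/2}},
\qquad
\hat{\bm p}_j=\hat{\bm z}\cos\alpha_j+\hat{\bm\rho}\sin\alpha_j ,
\label{asym}
\end{align}
and drop $\bm H_j$ where $p_{Tj}$ is imaginary. This gives our general formula for the rate:
\begin{align}
\Gamma=\frac{4N\gamma}{\pi^3}\int dp_z\int_0^\infty d\rho\;
\sum_{\rm spins}\Bigl|\sum_j a_j\,\hat{\bm p}_j\,
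\frac{e^{ip_{Tj}\rho}}{\sqrt{p_{Tj}}}\,K_0(\kappa_j\rho)\Bigr|^2 .
\label{master}
\end{align}
All its integrals converge. Since $dp_z/p_{Tj}=|d\alpha_j|$ and $\int_0^\infty K_0^2(\kappa\rho)\,d\rho=\pi^2/(4\kappa)$, the diagonal terms are $\Gamma_jP_j$ with
\begin{align}
P_j=N\int_0^\pi\frac{d\alpha}{\pi}\,
\frac{\gamma}{[\gamma^2+(\bar\ell_j+b\cos\alpha)^2]^{1/2}} .
\label{Palpha}
\end{align}
The integrand increases with $\gamma$ and is bounded by 1, which establishes the properties stated after (\ref{main}).

We estimate the neglected regions by the usual power counting. For $\rho\lesssim1/\Lambda$, the forms (\ref{psit}) and (\ref{asym}) fail and the size of the $\Upsilon(4S)$ matters. The integrand of (\ref{master}) is only logarithmically singular at $\rho=0$, so this region contributes $N\gamma/\Lambda$ times logarithms to $P_j$. The term proportional to $1/\rho$ in $\bm H_j$ contributes at the same order. So does any other rescattering, whose amplitude is suppressed by $1/(\Lambda\rho)$. If $p_{Tj}$ is imaginary or smaller than $\kappa_j$, then $|\bm H_j|^2$ is of order $p_B^2$ over an area $\min(\kappa_j^{-2},|p_{Tj}|^{-2})$, again up to logarithms. Since $|dp_z|\approx|dp_{Tj}^2|/(2p_B)$ there, the contribution is of order $N\gamma/p_B$. None of these terms is enhanced by a power of $1/\gamma$ at $|\bar\ell_j|=b$. At that point, the dominant region has $\kappa_j\sim\gamma$ and $p_{Tj}\sim p_B(\gamma/b)^{1/2}$, so both (\ref{psit}) and (\ref{asym}) become exact as $\gamma\to0$.

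The Dalitz distribution for one pathway follows from (\ref{conv}) and (\ref{asym}). We integrate over the direction of $\bm\rho$ by stationary phase and set $q=k_\perp-p_{Tj}$. The radial integral is
\begin{align}
\int_0^\infty d\rho\;e^{-iq\rho}K_0(\kappa_j\rho)
=\frac{\pi/2-i\,\mathrm{arcsinh}(q/\kappa_j)}{(\kappa_j^2+q^2)^{1/2}} .
\end{align}
For $|q|\ll p_{Tj}$, the profile of the ridge is therefore
\begin{align}
\frac{d^2P_j}{d\alpha\,dq}=\frac{N\gamma}{2\pi^4}\,
\frac{\pi^2+4\,\mathrm{arcsinh}^2(q/\kappa_j)}{\kappa_j^2+q^2}.
\label{ridge}
\end{align}
Its integral over $q$ is $N\gamma/(\pi\kappa_j)$, in agreement with (\ref{Palpha}).

To compare with Ref.~\cite{BK2}, we note that for small $v$ the function $J$ defined there reduces to $\pi/(Mup_T)$. Here $p_T=p_B(1-\bar\ell_j^{\,2}/b^2)^{1/2}$ is the value at $\ell_{zj}=0$. Each factor $\lambda^{1/2}$ reduces to $m_BM_Xu$. Equation (4) of that paper then becomes $2\pi^2M^2\Gamma_B^2\,\gamma\log(m_\pi/\gamma)/(M_X^3u^3p_Bp_T)$. The coefficient of the logarithm is twice that in (\ref{lima}), as expected.

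We now determine $\chi$ for $hh'=\pi^+\pi^-$. Up to corrections of order $v$, the $D^*$ is polarized along the direction $\bm n$ of the $X$ momentum in the $\Upsilon$ rest frame. The numerator of (\ref{box}) for the first pathway is therefore a constant times $(\bm\epsilon\cdot\bm p)(\bm\epsilon_X^*\cdot\bm n)$. The CKM phases cancel between the two $B$ decays, so the second pathway is the $CP$ image of the first. Under $CP$, the pions are interchanged, momenta are reversed, and spins are unchanged. Both the $\Upsilon(4S)$ and the $X$ are $CP$-even. A $B^-$ with momentum $-\bm p$ becomes a $B^+$ with momentum $\bm p$, so the factor $\bm\epsilon\cdot\bm p$ is unchanged, while $\bm n$ changes sign. Hence $a_2=-a_1$ and $\chi=-1$.

For the line shape, the charm mesons have total energy $E$ and the $D^*$ has width $\Gamma_*$. The denominator in (\ref{l0}) becomes $\bm\ell^2+\kappa_E^2$. The vertex $g_X$ is replaced by $f(E)$ times a short-distance factor, whose square, integrated over the phase space of $C$, is proportional to $\Gamma^C$ \cite{BL1,BL2}. We fix the constant of proportionality in the limit $\Gamma_*=0$ and $\im\gamma\to0^+$, in which $|f(E)|^2\,\im\gamma\to(\pi\gamma/\mu)\,\delta(E+E_b)$. The differential rate is therefore given by (\ref{master}) with the substitutions
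\begin{align}
\gamma\to\frac{\mu}{\pi}\,\Gamma^C\,|f(E)|^2\,dE
\quad\text{in the prefactor},
\qquad
\kappa_j\to(\ell_{zj}^2+\kappa_E^2)^{1/2}.
\label{subst}
\end{align}

Finally, we include the charged component of a stable $X$. For contact interactions, its wavefunction is $c\,(8\pi\gamma)^{1/2}/(\bm\ell^2+\gamma_c^2)$, where $c$ is the ratio of the charged and neutral couplings. Normalizing the total wavefunction multiplies the rate by $(1+c^2\gamma/\gamma_c)^{-1}$. The steps leading to (\ref{master}) are unchanged for the two $B^0\bar B^0$ pathways, with the appropriate masses in $p_{Tj}$ and $\ell_{zj}$. For these pathways, $\kappa_j^2=\gamma_c^2+\ell_{zj}^2$, and $a_j$ carries an extra factor $c\,\Gamma_{B^0}/\Gamma_{B^+}$.

\section{Evaluation of the integrals}
\label{appB}

All the elliptic integrals that we need follow from Gauss's formula \cite{DLMF}
\begin{align}
\int_{-\infty}^\infty\frac{dt}{[(t^2+x^2)(t^2+y^2)]^{1/2}}=\frac{\pi}{\AGM(x,y)},
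\qquad x,y>0 .
\label{gauss}
\end{align}
The substitution $t\to\frac12(t-xy/t)$ shows that the integral is unchanged if $x$ and $y$ are replaced by their arithmetic and geometric means. The substitution remains real if $y=x^*$, and so
\begin{align}
\int_{-\infty}^\infty\frac{dt}{|t^2+x^2|}=\frac{\pi}{\AGM(|x|,\re x)},
\qquad\re x>0 .
\label{gaussc}
\end{align}

In (\ref{Palpha}), we set $t=\tan(\alpha/2)$ and $z_\pm=\gamma+i(\bar\ell_j\pm b)$. Then $\kappa_j=|z_++z_-t^2|/(1+t^2)$, and
\begin{align}
\int_0^\pi\frac{d\alpha}{\kappa_j}
=\int_{-\infty}^\infty\frac{dt}{|z_++z_-t^2|}
=\frac{\pi}{\AGM(|w_j|,\re w_j)} .
\end{align}
In the last step we used (\ref{gaussc}) with $x^2=z_+/z_-$, together with the homogeneity of the AGM and $w_j^2=|z_-|^2x^2=z_+z_-^*$. This proves (\ref{main}).

For small $\gamma$ and $|\bar\ell_j|<b$, we have $w_j\simeq is+\gamma b/s$, where $s^2=b^2-\bar\ell_j^{\,2}$. The limit (\ref{lima}) follows from $\AGM(x,y)\simeq\pi x/[2\log(4x/y)]$ for $y\ll x$. For $|\bar\ell_j|=b$, we have $w_j\simeq(1+i)(b\gamma)^{1/2}$, which gives (\ref{limb}). For $|\bar\ell_j|>b$, $w_j$ becomes real, which gives (\ref{limc}).

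The Fourier transform of $K_0(\kappa|\rho|)$ is $\pi/(t^2+\kappa^2)^{1/2}$. Consequently
\begin{align}
\int_0^\infty d\rho\;K_0(\kappa_1\rho)K_0(\kappa_2\rho)\cos(\delta\rho)
=\frac\pi4\int_{-\infty}^\infty
\frac{dt}{(t^2+\kappa_1^2)^{1/2}\,[(t-\delta)^2+\kappa_2^2]^{1/2}} .
\label{KK}
\end{align}
For $\delta=0$ and $\kappa_2=\kappa_1^*$, this is of the form (\ref{gaussc}). Together with (\ref{subst}), it gives the line shape (\ref{shape}).

For real $\kappa_1$ and $\kappa_2$, the integrand times $(\kappa_1\kappa_2)^{1/2}$ is proportional to the geometric mean of the Poisson kernels for the points $i\kappa_1$ and $\delta+i\kappa_2$ in the upper half-plane. Its integral is invariant under real M\"obius transformations, so it depends only on the hyperbolic distance between the two points. Equivalently, it depends only on $[(\kappa_1+\kappa_2)^2+\delta^2]/(4\kappa_1\kappa_2)$. Evaluating it at $\delta=0$ with (\ref{gauss}), we recover a known result \cite{GR}:
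\begin{align}
\int_0^\infty d\rho\;K_0(\kappa_1\rho)K_0(\kappa_2\rho)\cos(\delta\rho)
=\frac{\pi^2/4}{\AGM\!\left(\frac12\sqrt{(\kappa_1+\kappa_2)^2+\delta^2},\ \sqrt{\kappa_1\kappa_2}\right)} .
\end{align}
Inserting this into the cross term of (\ref{master}), with $\delta=p_{T1}-p_{T2}$, gives (\ref{I}).

To obtain (\ref{HQ}), we note that for $\gamma,\Delta\ll b$ the dominant region has $\alpha_j\approx\pi/2$. There $\hat{\bm p}_1\approx\hat{\bm p}_2$, $p_{Tj}\approx p_B$, and the relative phase $(p_{T1}-p_{T2})\rho$ is negligible. Writing $\ell_{z1,2}=x\mp L$, we have
\begin{align}
R=\frac{2N\gamma}{\pi^3b}\int_{-\infty}^\infty dx\int_0^\infty d\rho\,
\left[K_0(\kappa_1\rho)-K_0(\kappa_2\rho)\right]^2 .
\end{align}
The function $K_0(\rho\sqrt{\gamma^2+x^2})$ is the Fourier transform with respect to $z$ of $e^{-\gamma r}/(2r)$, where $r^2=\rho^2+z^2$. By Parseval's theorem, the double integral is
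\begin{align}
2\pi\int_0^\pi d\phi\int_0^\infty\frac{dr}{r}\,e^{-2\gamma r}\sin^2(Lr\cos\phi)
&=\frac\pi2\int_0^\pi d\phi\,\log\left(1+\frac{L^2\cos^2\phi}{\gamma^2}\right)
\nonumber\\
&=\pi^2\log\frac{1+(1+L^2/\gamma^2)^{1/2}}{2}.
\end{align}

The numbers in (\ref{numbers}) can be checked by hand. We have $|w_1|=99.6$~MeV and $\re w_1=17.1$~MeV, whose AGM is $49.4$~MeV. The integrand of (\ref{I}) is symmetric about the point $\cos\alpha_1=-\cos\alpha_2$, so $I/N$ is $2\gamma/\pi$ times an integral over $0<\alpha_2<79.5^\circ$. At the midpoints of eight equal intervals in $\alpha_2$, the integrand takes the values 2.4, 5.1, 7.2, 8.5, 9.1, 9.4, 9.6 and 9.8~GeV$^{-1}$. The midpoint rule gives $I\approx0.09\,N$.

\begin{thebibliography}{99}

\bibitem{Belle} S.~K.~Choi {\it et al.} [Belle Collaboration], Phys.\ Rev.\ Lett.\ {\bf 91}, 262001 (2003).

\bibitem{LHCb} R.~Aaij {\it et al.} [LHCb Collaboration], Phys.\ Rev.\ Lett.\ {\bf 110}, 222001 (2013).

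\bibitem{Ji} T.~Ji, X.-K.~Dong, F.-K.~Guo, C.~Hanhart and U.-G.~Mei{\ss}ner, arXiv:2502.04458.

\bibitem{Voloshin1} M.~B.~Voloshin, Phys.\ Lett.\ B {\bf 579}, 316 (2004) [arXiv:hep-ph/0309307].

\bibitem{BK1} E.~Braaten and M.~Kusunoki, Phys.\ Rev.\ D {\bf 69}, 074005 (2004) [arXiv:hep-ph/0311147].

\bibitem{BL2} E.~Braaten and M.~Lu, Phys.\ Rev.\ D {\bf 76}, 094028 (2007) [arXiv:0709.2697].

\bibitem{BK2} E.~Braaten and M.~Kusunoki, Phys.\ Rev.\ D {\bf 69}, 114012 (2004) [arXiv:hep-ph/0402177].

\bibitem{BL1} E.~Braaten and M.~Lu, Phys.\ Rev.\ D {\bf 74}, 054020 (2006) [arXiv:hep-ph/0606115].

\bibitem{Sato} H.~Sato and K.~Yazaki, Phys.\ Lett.\ B {\bf 98}, 153 (1981).

\bibitem{Lednicky} R.~Lednick\'y, Phys.\ Part.\ Nucl.\ {\bf 40}, 307 (2009) [arXiv:nucl-th/0501065].

\bibitem{CN} S.~Coleman and R.~E.~Norton, Nuovo Cim.\ {\bf 38}, 438 (1965).

\bibitem{Shen} C.-W.~Shen, M.-Y.~Duan and J.-J.~Wu, arXiv:2502.05626.

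\bibitem{Voloshin2} M.~B.~Voloshin, Phys.\ Lett.\ B {\bf 604}, 69 (2004).

\bibitem{PDG} S.~Navas {\it et al.} [Particle Data Group], Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

\bibitem{BL3} E.~Braaten and M.~Lu, arXiv:0710.5482.

\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions}, Sec.~19.8.

\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, {\it Table of Integrals, Series, and Products} (Academic Press), Sec.~6.672.

\end{thebibliography}

\end{document}
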